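# A short elementary proof of the valuation bounds for Weil sums of binomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katz, Langevin, Lee and Sapozhnikov proved upper bounds for the least $p$-adic valuation of the sums $\sum_x\psi(x^d-ax)$. We give a short, self-contained proof of all parts of their theorem. It uses no Gauss sums, no Stickelberger theorem and no Davenport–Hasse relation, and two brief combinatorial arguments replace the original case analysis. As a by-product, we prove their Covering Conjecture for prime bases.

## 1. The theorem, earlier work, and what is new

Let $F$ be the field of order $q=p^n$, with absolute trace $\operatorname{Tr}$. Put $\zeta=e^{2\pi i/p}$ and $\psi(x)=\zeta^{\operatorname{Tr}(x)}$. Let $v$ be the $p$-adic valuation on $\mathbb Q(\zeta)$, so that $v(p)=1$ and $v(\zeta-1)=1/(p-1)$. Fix a positive integer $d$ coprime to $q-1$, and set
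$$W(a)=\sum_{x\in F}\psi(x^d-ax),\qquad V=\min_{a\in F}v(W(a)).$$
Call $d$ *degenerate* over a subfield $L$ if it is congruent to a power of $p$ modulo $|L|-1$. Equivalently, $x\mapsto x^d$ is additive on $L$, since an additive and multiplicative bijection of $L$ is a power of the Frobenius map.

**Theorem** (Katz–Langevin–Lee–Sapozhnikov [6, Theorem 1.1]).

(i) *If $d$ is degenerate over $F$, then $V=n$.*

(ii) *Suppose $d$ is nondegenerate over $F$ but degenerate over $\mathbb F_p$.*

- (a) *If $n$ is a power of $2$, then $V\le n/2$.*
- (b) *Otherwise $V\le 2n/3$.*

(iii) *Suppose $d$ is nondegenerate over $\mathbb F_p$ (so $p\ge5$).*

- (a) *If $p\equiv1\pmod 4$ and $n$ is odd, then $V\le n/2$.*
- (b) *Otherwise $V\le \frac{n}{p-1}\left\lceil\frac{p-1}{3}\right\rceil$.*

**The known proof.** The only earlier proof of the whole theorem that I know is the one in [6]; see [5] for a survey of the subject. It uses three separate methods.

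- Part (ii)(b) uses a twisted third moment and a study of when certain polynomials permute $F$.
- Part (ii)(a) quotes a result of Aubry, Katz and Langevin [1, Corollary 4.4], which is derived from power moments and Helleseth's theorem that a nondegenerate $W$ takes at least three values. That result is lifted to $F$ by Gauss sums and the Davenport–Hasse relation.
- Part (iii) uses Stickelberger's theorem and then several pages of cases, according to $p \bmod 3$ and the interval containing $d$ [6, Section 5].

**What is new.** We deduce every bound from one elementary inequality (Lemma 1), which asks for a short sum of numbers $p^i$ and $dp^i$ that is divisible by $q-1$.

- Both halves of (ii) follow from the same piece of linear algebra (Lemma 2), combined with Chevalley's argument (Lemma 3).
- One count of residues (Lemma 4) gives the bounds of [6, Propositions 5.2 and 5.3].
- One construction (Lemma 5) replaces the cases of [6, Proposition 5.4].

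The proof assumes only basic facts about finite fields, and its citations serve only to give credit. The examples and classifications of equality in [6] are not part of the theorem and are not reproved here.

Part (i) is immediate: there $\psi(x^d)=\psi(x)$, so $W(1)=q$ and $W(a)=0$ for $a\ne1$. For the rest we use two standard facts about a finite field $L$ of characteristic $p$.

- Every $\mathbb F_p$-linear form on $L$ is $x\mapsto\operatorname{Tr}_{L/\mathbb F_p}(cx)$ for some $c\in L$.
- For $t\ge0$, the sum $\sum_{x\in L}x^t$ is $-1$ if $t$ is a positive multiple of $|L|-1$, and is $0$ otherwise. Here $0^0=1$.

## 2. Short relations give small valuations

Let $k\mid n$. A *relation modulo $p^k-1$* is a nonempty list of integers of the form $p^i$ or $dp^i$ ($i\ge0$, repetitions allowed) whose sum is divisible by $p^k-1$. Let $m_k$ be the least length of such a list.

Replacing $d$ by its inverse modulo $p^k-1$ does not change $m_k$. Indeed, multiplying a relation by that inverse interchanges the two kinds of term.

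**Lemma 1.** *For every $k\mid n$,*
$$\frac Vn\le\frac{m_k}{k(p-1)}.$$

*Proof.* Multiplying a relation modulo $p^k-1$ by $1+p^k+\dots+p^{n-k}$ gives a relation modulo $q-1$ with $n/k$ times as many terms. So it suffices to show that $V\le m/(p-1)$ for every relation $s_1,\dots,s_m$ modulo $q-1$.

For such a relation,
$$\sum_{x\in F}x^{s_1}\cdots x^{s_m}=-1.$$
The map $y\mapsto y^{p^i}$ is $\mathbb F_p$-linear, so it is an $F$-linear combination of the forms $y\mapsto\operatorname{Tr}(cy)$. Expand each factor $x^{s_j}$ in this way, with $y=x$ or $y=x^d$. Some term of the expansion has nonzero sum. Thus there are functions $f_1,\dots,f_m$, each of the form $\operatorname{Tr}(cx)$ or $\operatorname{Tr}(cx^d)$, with
$$\sum_{x\in F}f_1(x)\cdots f_m(x)\ne0\quad\text{in }\mathbb F_p.$$
Since $(\zeta^t-1)/(\zeta-1)\equiv t\pmod{\zeta-1}$, the number
$$T=\sum_{x\in F}\ \prod_{j=1}^m\bigl(\zeta^{f_j(x)}-1\bigr)$$
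has valuation exactly $m/(p-1)$.

On the other hand, multiplying out shows that $T$ is an integer combination of sums $\sum_x\psi(bx^d-ax)$. If $b\neq0$, such a sum is a value of $W$, because $b$ is a $d$th power. If $b=0$, it is $0$ or $q=\sum_aW(a)$. All these sums therefore have valuation at least $V$, and so $V\le v(T)$. ∎

This inequality also follows from the formula for $V$ in [6, Lemma 2.9], which rests on Stickelberger's theorem. Elementary treatments of divisibility have many precedents; see [3] for prime fields.

## 3. Proof of part (ii)

The next lemma is a case of the Bose–Burton theorem [2].

**Lemma 2.** *Let $E$ be a finite vector space over a finite field $K$. Suppose $C\subseteq E$ has $|K|^2$ elements and is closed under scalar multiplication but not under addition. Then some linear form $\lambda\colon E\to K$ vanishes at no nonzero point of $C$.*

*Proof.* Since $C=-C$, there are $c,c'\in C$ with $c-c'\notin C$. The line $K(c-c')$ meets $C$ only in $0$. Extend it to a subspace $H$ that is maximal subject to $H\cap C=\{0\}$.

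If $w\notin H$, then $H+Kw$ contains a nonzero point of $C$, and after scaling this point lies in $w+H$. So the map $C\to E/H$ is onto. It is not injective, since it identifies $c$ and $c'$. Hence $|E/H|<|K|^2$, and $H$ is the kernel of a linear form. ∎

The following is Chevalley's argument [4], applied over the prime field as in Moreno–Moreno [7].

**Lemma 3.** *Let $L$ be the subfield of order $p^k$, and let $\Phi$ be an additive map from $L^{2r}$ to an $\mathbb F_p$-space of dimension $e$. If*
$$\Phi(x_1,\dots,x_r,x_1^d,\dots,x_r^d)=0$$
*has only the zero solution in $L^r$, then $r\,m_k\le e(p-1)$. Consequently $V/n\le e/(rk)$.*

*Proof.* Let $\phi_1,\dots,\phi_e\colon L^r\to\mathbb F_p$ be the coordinates of the left side. Each is a sum of traces, hence an $L$-linear combination of the powers $x_j^{p^i}$ and $x_j^{dp^i}$. By hypothesis,
$$\sum_{x\in L^r}\ \prod_{l=1}^e\bigl(1-\phi_l(x)^{p-1}\bigr)=1.$$
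Expanding, we find a product of at most $e(p-1)$ of these powers whose sum over $L^r$ is nonzero. In this product the total exponent of each $x_j$ must be a positive multiple of $p^k-1$. So each of the $r$ variables accounts for at least $m_k$ factors. The last assertion follows from Lemma 1. ∎

**Proof of (ii)(b).** We need only that $d$ is nondegenerate over $F$. The set
$$C=\{(x^d,\,y^d,\,(x+y)^d):x,y\in F\}\subseteq F^3$$
has $q^2$ elements and is closed under scalars, because $x\mapsto x^d$ permutes $F$. It is not closed under addition, since $(x^d,0,x^d)+(0,y^d,y^d)$ lies in $C$ only when $x^d+y^d=(x+y)^d$.

With $\lambda$ from Lemma 2, the system
$$x+y-z=0,\qquad \lambda(x^d,y^d,z^d)=0\tag{1}$$
has only the zero solution. Lemma 3, with $k=n$, $r=3$ and $e=2n$, gives $V/n\le2/3$. ∎

**Proof of (ii)(a).** Let $L$, of order $p^k$, be the smallest subfield over which $d$ is nondegenerate. Then $k>1$ is a power of $2$, and $d$ is degenerate over the subfield $K$ of order $p^{k/2}$. Choose $j\ge0$ with $dp^j\equiv1\pmod{|K|-1}$. The set
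$$C=\{(x,\,x^{dp^j}):x\in L\}\subseteq L^2$$
has $|K|^2$ elements and is closed under scalars from $K$. It is not closed under addition, since $d$ is nondegenerate over $L$.

Lemma 2 gives a $K$-linear form $\lambda\colon L^2\to K$ such that $\lambda(x,x^{dp^j})=0$ only for $x=0$. Apply Lemma 3 to $\Phi(x,y)=\lambda(x,y^{p^j})$, with $r=1$ and $e=k/2$. This gives $V/n\le1/2$. ∎

Equations of these two shapes also underlie [6, Theorem 3.1] and [1, Corollary 4.4], where they are found by different means.

## 4. Proof of part (iii)

Throughout this section $p\ge5$, and we put $u=p-1$ and $h=(p+1)/2$. Note that $u$ is even and $d$ is odd. As in [6], the class $d\equiv h\pmod u$ is treated separately.

**Lemma 4.** *If $2d\not\equiv2\pmod u$, then $m_1\le\lceil u/3\rceil$.*

*Proof.* Give a pair of integers $(i,j)$ the *level* $i+j$ and the *value* $i+dj\bmod u$. Level and value have the same parity. Since $p\equiv1\pmod u$, the number $m=m_1$ is the least positive level of a nonnegative pair of value $0$. In particular, $m$ is even.

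Let $(x,y)$ be such a pair of level $m$. Inverting $d$ modulo $u$ preserves the hypothesis and swaps the coordinates, so we may assume $x\ge y$. The case $m=2$ is trivial, so assume $m\ge4$. Then $x\ge2$. Consider the points of levels $0,2,4,\dots,m-2$ in the box
$$0\le i\le x,\qquad 0\le j\le\max(y,2).$$

*Each level $2,4,\dots,m-2$ carries at least three values.* Both sides of the box have length at least $2$, and its top corner has level at least $m$. So each of these levels contains three consecutive points of the box. Their values differ by $d-1$ or $2(d-1)$, and are therefore distinct.

*Different levels share no value.* Otherwise subtraction gives a pair $(\alpha,\beta)$ of value $0$ with
$$2\le\alpha+\beta\le m-2,\qquad \alpha\le x,\qquad\beta\le\max(y,2).$$
If $\beta\le y$, then $(x-\alpha,y-\beta)$ contradicts the minimality of $m$. If $\beta>y$, then $0<\beta\le2$, so $\alpha\ge0$, and $(\alpha,\beta)$ itself contradicts minimality.

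All these values are even, and there are $u/2$ even residues. Hence
$$1+3\left(\frac m2-1\right)\le\frac u2,$$
that is, $3m\le p+3$. Now $3m\ne p+3$ because $3\nmid p$, and $3m\ne p+2$ because $m$ is even. So $3m\le u+2$, which is the claim. ∎

The inequality $m/2\le\lceil u/6\rceil$ given by this count is an instance of Shepherdson's theorem on short zero sums [8], for the three elements $2,\ d+1,\ 2d$ of $2\mathbb Z/u\mathbb Z$.

**Lemma 5.** *If $d\equiv h\pmod u$, $n$ is even and $p>5$, then $m_2\le u/2$.*

*Proof.* Since $d$ is odd, so is $h$. Thus $p\equiv1\pmod4$, so $p\geq 13$ and $h\ge7$. Also $h$ is coprime to $u=2h-2$, and $p^2-1=2hu$.

The inverse of $d$ modulo $p^2-1$ is again congruent to $h$ modulo $u$, since $h^2-1=u(h+1)/2$. The number $d$ and its inverse cannot both lie in $\{2,-2\}$ modulo $h$, since $\pm4\not\equiv1\pmod h$. So we may assume $d\not\equiv\pm2\pmod h$. Also $d\not\equiv0\pmod h$, by coprimality. Hence $d\equiv2c\pmod h$ for some $c$ with $2\le c\le h-2$.

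Consider the sum
$$N=d+(h-1-c)\cdot1+(c-1)\cdot p.$$
It has $h-1=u/2$ terms, including at least one $1$ and at least one $p$. Since $p\equiv1\pmod u$ and $p\equiv-1\pmod h$,
$$N\equiv 2h-2\equiv0\pmod u,\qquad N\equiv d-2c\equiv0\pmod h.$$
So $hu\mid N$.

Now replace one term $1$ by $d$ and one term $p$ by $dp$. This adds $(d-1)(p+1)$, which is an odd multiple of $hu$ because $d-1$ is an odd multiple of $u/2$. One of the two sums is therefore divisible by $2hu=p^2-1$. ∎

**Proof of (iii).** If $2d\not\equiv2\pmod u$, Lemmas 1 and 4 give
$$V/n\le\lceil u/3\rceil/u\le1/2,$$
which proves both (a) and (b).

Otherwise $d\equiv h\pmod u$, because $d\not\equiv1\pmod u$. Then $h$ is odd, so $p\equiv1\pmod4$. The sum $d+(h-2)\cdot1$ is a relation modulo $u$ of length $u/2$, so Lemma 1 gives $V/n\le1/2$. This is the required bound if $n$ is odd. It is also the required bound if $p=5$, where $\lceil u/3\rceil/u=1/2$. If $n$ is even and $p>5$, Lemmas 1 and 5 give
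$$V/n\le1/4<\lceil u/3\rceil/u.$$
This completes the proof of the Theorem. ∎

## 5. A by-product: the Covering Conjecture for prime bases

This section is not needed for the Theorem. Represent residues modulo $t^n-1$ by $0,\dots,t^n-2$. Write $\alpha\prec\beta$ if $\alpha\ne\beta$ and each base-$t$ digit of $\alpha$ is at most the corresponding digit of $\beta$.

The Covering Conjecture [6, Conjecture 6.2] says that if $d$ is neither zero nor a power of $t$ modulo $t^n-1$, then there are nonzero residues with $\alpha\prec\beta$ and $d\beta\prec d\alpha$. It is proved in [6] for $n\le4$, for $d\not\equiv1\pmod{t-1}$, and for $d$ not coprime to $t^n-1$ [6, Lemma 6.4]. Together with this last case, the following settles it for every prime $t=p$. I make no claim for composite $t$.

**Proposition.** *If $d$ is coprime to $q-1$ and nondegenerate over $F$, then there are nonzero residues $\alpha,\beta$ modulo $q-1$ with $\alpha\prec\beta$ and $d\beta\prec d\alpha$ in base $p$.*

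*Proof.* Let $A$ and $B$ be the left sides of the two equations in (1). Each has exactly $q^2$ zeros in $F^3$, and they have one common zero. Hence
$$\sum_{F^3}A^{q-1}B^{q-1}=q^3-2q^2+1=1\quad\text{in }F.$$
Expand $A^{q-1}=\prod_{i=0}^{n-1}(A^{p^i})^{p-1}$, and expand $B^{q-1}$ likewise. Some term
$$x^{a_1+db_1}\,y^{a_2+db_2}\,z^{a_3+db_3}$$
has nonzero sum, where $a_1+a_2+a_3=b_1+b_2+b_3=q-1$ and neither addition has a carry in base $p$. Each $a_i+db_i$ is then a positive multiple of $q-1$.

In particular, if one of $a_i,b_i$ is $0$, the other is $q-1$. If $a_1=q-1$, then $a_2=a_3=0$ and so $b_2=b_3=q-1$, which is impossible. By symmetry none of the six numbers is $q-1$, and so none is $0$.

Take $\alpha=b_1$ and $\beta=b_1+b_2$. These are nonzero residues with $\alpha\prec\beta$, and
$$d\beta\equiv a_3\prec a_2+a_3\equiv d\alpha.\qquad∎$$

## References

1. Y. Aubry, D. J. Katz and P. Langevin, *Cyclotomy of Weil sums of binomials*, J. Number Theory 154 (2015), 160–178; arXiv:1312.3889.
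2. R. C. Bose and R. C. Burton, *A characterization of flat spaces in a finite geometry and the uniqueness of the Hamming and the MacDonald codes*, J. Combin. Theory 1 (1966), 96–104.
3. F. N. Castro, H. Randriam, I. Rubio and H. F. Mattson, Jr., *Divisibility of exponential sums via elementary methods*, J. Number Theory 130 (2010).
4. C. Chevalley, *Démonstration d'une hypothèse de M. Artin*, Abh. Math. Sem. Univ. Hamburg 11 (1935), 73–75.
5. D. J. Katz, *Weil sums of binomials: properties, applications, and open problems*, arXiv:1805.10452.
6. D. J. Katz, P. Langevin, S. Lee and Y. Sapozhnikov, *The $p$-adic valuations of Weil sums of binomials*, J. Number Theory 181 (2017), 1–26; arXiv:1608.04047.
7. O. Moreno and C. J. Moreno, *Improvements of the Chevalley–Warning and the Ax–Katz theorems*, Amer. J. Math. 117 (1995), 241–244.
8. J. C. Shepherdson, *On the addition of elements of a sequence*, J. London Math. Soc. 22 (1947), 85–88.
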